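\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lr}{\mathcal{L}_{\rm ring}}
\newcommand{\PFC}{{\rm P}\cF{\rm C}}
\newcommand{\PTC}{{\rm P}\cT{\rm C}}
\newcommand{\PSCC}{{\rm P}S^\tau{\rm CC}}
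\newcommand{\PSCL}{{\rm P}S{\rm CL}}

\begin{document}

\title{Geometric local-global principles\\ and diophantine holomorphy rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm proved that the fields satisfying a geometric local-global principle at finitely many classical primes of bounded type form an elementary class in which holomorphy domains are diophantine. We replace these hypotheses by a necessary and sufficient condition, in every characteristic: a holomorphy ring is uniformly diophantine in the fields satisfying a local-global principle if and only if it is so in the localizations. For $p$-valuations we give a definition with two unknowns, which is optimal and allows infinitely many primes of unbounded type. We also show that every elementary class of fields satisfying the principle for all real and $p$-adic closures is contained in one of Fehm's classes.
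\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric local-global principles}

Given a family $\cF$ of extensions of a field $F$, call $F$ a $\PFC$ field if every smooth affine $F$-variety with a point over each $L\in\cF$ has a point over $F$. The empty family gives the PAC fields, the real closures give the PRC fields \cite{Pre81}, and the $p$-adic closures give the P$p$C fields \cite{Gro}. Two questions arise for any such principle. Can it be expressed in first-order logic? And can the intersection of the valuation rings of the localizations be defined in the field $F$?

\subsection{Pseudo classically closed fields}

Fehm \cite{Feh13} answered both questions for classical primes. Let $K$ be a field of characteristic zero, $S$ a finite set of local primes of $K$ (archimedean orderings, or $p$-valuations with value group $\Z$), and $\tau=(e,f)$. For an extension $F/K$ let $\cS_\fp^\tau(F)$ be the set of orderings or $p$-valuations of $F$ above $\fp\in S$ with relative initial ramification at most $e$ and relative residue degree dividing $f$. Let $R_\fp^\tau(F)$ be the intersection of their positive cones or valuation rings. The field $F$ is $\PSCC$ if it satisfies the principle for its real and $p$-adic closures at these primes. Fehm showed that the $\PSCC$ fields form an elementary class, and that $R_\fp^\tau$ is uniformly diophantine in it \cite[Theorems 1.1, 1.2]{Feh13}. For a $p$-valuation his polynomial has three unknowns and depends on $S$. For $K=\Q$ the union of these classes is Pop's class of PCC fields \cite{Pop}.

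The first statement has been extended by Montenegro and Rideau-Kikuchi \cite{MR}, following Schmid \cite{Sch}: the local-global principle with respect to the models of any theory of large fields is elementary. The second statement is the core of Fehm's proof, and we know of no comparable extension of it. Grob \cite{Gro} had treated P$p$C fields, also with three unknowns, and number fields are treated in \cite{ADF}. Local-global principles over holomorphy rings are studied in \cite{GPR}, \cite{Dar00} and \cite{Ers}. The local question, when a henselian valuation ring is diophantine, is the subject of \cite{CDLM}, \cite{Pre15}, \cite{Feh15} and \cite{AF}.

\subsection{Results}

Let $K$ be any field and $\cT$ an elementary class of extensions of $K$. An extension $F/K$ is $\PTC$ if it satisfies the principle for all members of $\cT$ that contain it. Independently of $\cT$, let $\cH$ be an elementary class of henselian valued extensions $(L,\cO_L)$ of $K$. The {\em holomorphy ring} of $F$ is
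$$
 R(F)=\{a\in F : a\in\cO_L\mbox{ whenever }F\subseteq L\in\cH\}.
$$
We say that $R$ is {\em uniformly diophantine} in a class of fields if one existential $\Lr(K)$-formula defines it in all of them. Such a formula $\varphi$ is {\em sound} if $\varphi(L)\subseteq\cO_L$ for all $L\in\cH$.

\begin{Theorem}\label{thm1}
Assume that the members of $\cT$ are separable over $K$ and that $R(L)$ is infinite for some $L\in\cT$. The following are equivalent:
\begin{enumerate}
\item $R$ is uniformly diophantine in $\cT$.
\item $R$ is uniformly diophantine in the $\PTC$ fields.
\item The pairs $(F,R(F))$ with $F$ a $\PTC$ field form an elementary class.
\end{enumerate}
If a sound formula with $n\geq1$ quantifiers works in {\rm(1)}, then one with $n+1$ quantifiers works in {\rm(2)}.
\end{Theorem}

In characteristic zero both assumptions hold whenever $\cT\neq\emptyset$. In general neither can be dropped (Remark~\ref{sharp}). Nothing is assumed about residue fields or ramification, and the members of $\cT$ need not be henselian. The proof also gives a local-global principle for points with coordinates in $R(F)$ (Corollary~\ref{integral}).

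For classical primes we remove both finiteness conditions from Fehm's definability theorem and determine the number of unknowns.

\begin{Theorem}\label{thm2}
Let $S$ be a set of local primes of a field $K$ of characteristic zero, where $S$ is finite or $K$ is a number field. For every non-archimedean $\fp\in S$ and every $\tau$ there is an explicit $P\in K[X,Y,Z]$ such that
$$
 R_\fp^\tau(F)=\{a\in F : P(a,y,z)=0\mbox{ for some }y,z\in F\}
$$
for every $F\supseteq K$ that satisfies the principle for its classical closures, of all types, above $S$. No existential formula with one quantifier does this, even for the $\PSCC$ fields.
\end{Theorem}

Next we intersect over infinitely many primes. Let $S$ be a nonempty set of non-archimedean primes of a global field $K$, and let $R_S(F)$ be the intersection of the valuation rings of $F$ of relative type $(1,1)$ above $S$. As in \cite{Feh13}, $F$ is $\PSCL$ if it satisfies the principle for the henselizations at these valuations.

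\begin{Theorem}\label{thm3}
If $K$ is a function field, then $R_S$ is uniformly diophantine in the $\PSCL$ fields. If $K$ is a number field, this holds if and only if there is a finite Galois extension of $K$ in which no prime of $S$ splits completely.
\end{Theorem}

Finally we find the exact range and the optimal form of Fehm's axiomatization. Following Darni\`ere \cite{Dar01}, a field of characteristic zero is {\em RC-local} if it satisfies the principle for all its classical closures, and {\em restricted RC-local} if all its elementary extensions do. PCC fields are restricted RC-local by \cite[Remark 9.4]{Feh13}.

\begin{Theorem}\label{thm4}\mbox{}
\begin{enumerate}
\item A class of RC-local fields that is closed under ultraproducts consists of $\PSCC$ fields for a single finite set $S$ of primes of $\Q$ and a single $\tau$. In particular, a field is restricted RC-local if and only if it is {\rm PCC}.
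\item For finite $S$, the class of $\PSCC$ fields is axiomatized by sentences with prefix $\forall\cdots\forall\exists\exists$, but not by sentences with prefix $\forall\cdots\forall\exists$.
\end{enumerate}
\end{Theorem}

The obstacle in Theorem~\ref{thm1} is that an existential formula describes a family of schemes that may be geometrically reducible, and the principle says nothing about those. Section~\ref{secfam} thickens such a family to one of smooth varieties, without losing soundness. Theorem~\ref{thm2} shows that the bound $n+1$ is attained for $n=1$. We do not know whether it is attained for larger $n$.

\section{Preliminaries and Notation}

\subsection{Notation}
A $K$-field is an extension of $K$, and inclusions of $K$-fields are understood over $K$. An algebraic closure of $K$ is written $\tilde K$. Varieties are geometrically integral. For classical primes, their types and their closures we follow \cite[\S3]{Feh13}. In particular, $\Z$ is a convex subgroup of the value group of a $p$-valuation. A field is {\bf large} if every smooth variety with a rational point has a Zariski-dense set of them. Classically closed fields are large, so for these localizations it makes no difference that we test only affine varieties.

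\subsection{Model Theory}\label{secMT}
An $\exists_n$-formula is an $\Lr(K)$-formula $\exists y_1\cdots\exists y_n\,\theta$ with $\theta$ quantifier-free. An $\exists_1$-formula descends to every infinite relatively algebraically closed subfield containing its parameters, because a transcendental witness can be replaced by almost any element. Every field is relatively algebraically closed in some PAC field \cite[13.4.6]{FJ}.

\begin{Lemma}\label{compact}
Let $\mathcal K$ be an elementary class of (possibly valued) $K$-fields, $\chi(\mathbf x)$ a formula in its language, and $\mathbf a$ a tuple from a $K$-field $F$. Then $\chi(\mathbf a)$ holds in all members of $\mathcal K$ containing $F$ if and only if $\mathbf a$ satisfies in $F$ an existential $\Lr(K)$-formula that implies $\chi$ throughout $\mathcal K$.
\end{Lemma}

\begin{proof}
Apply compactness to the theory of $\mathcal K$, the diagram of $F$, and $\neg\chi(\mathbf a)$.
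\end{proof}

\subsection{Valued Fields}
We use the following facts.
\begin{enumerate}
\item[(V1)] A coarsening of a henselian valuation ring is henselian \cite[\S4.1]{EP}. On a smooth scheme over a henselian local ring, points over the residue field lift \cite[18.5.17]{EGA}.
\item[(V2)] A field with two independent nontrivial henselian valuations is separably closed (F.~K.~Schmidt, \cite[4.4.1]{EP}).
\item[(V3)] A nontrivially valued separably closed field $E$ is dense in $\tilde E$. Indeed, if $q$ is a power of the characteristic and $\varepsilon\neq0$ is small, the roots of the separable polynomial $X^q+\varepsilon X-c$ are close to $c^{1/q}$.
\end{enumerate}

\subsection{Varieties}
If $X$ is a smooth variety and $X'\to X$ is smooth with geometrically integral fibres, then $X'$ is a smooth variety. Bertini's theorem is used in the following form \cite[6.3, 6.10, 6.11]{Jou}. Let $g$ be a morphism from a variety $X$ to projective space with image of dimension at least $2$. Then the preimage of the generic hyperplane, and of every hyperplane in a dense open set, is geometrically irreducible. It is also smooth if $X$ is smooth and $g$ is unramified. The next lemma is in the spirit of \cite{AK}.

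\begin{Lemma}\label{bertini}
Let $X$ be a smooth affine variety of dimension $m\geq n\geq1$ over an infinite field, and $Z$ a closed subscheme with ideal $J$ and $\dim Z<n$. Suppose that $g_1,\dots,g_{m-n}\in J$ have linearly independent differentials at every point of $Z$. Then $Z$ is contained in a smooth closed subvariety of dimension $n$.
\end{Lemma}

\begin{proof}
Assume $m>n$. Let the $h_i$ generate $J^2$ and let the $x_j$ be affine coordinates on $X$. The linear system spanned by $g_1$, the $h_i$ and the $h_ix_j$ is unramified on $X\setminus Z$. Hence a general member $X_1=\{g_1+h=0\}$, where $h\in J^2$, is smooth and geometrically irreducible outside $Z$. It contains $Z$, and it is smooth there since $dh$ vanishes along $Z$. All its components have dimension $m-1>\dim Z$, so $X_1$ is a smooth variety. Now use induction, with $X_1$ and $g_2,\dots,g_{m-n}$.
\end{proof}

\section{Holomorphy Rings and $\PTC$ Fields}

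\noindent
This section collects what follows from compactness alone.

\begin{Setting}\label{setting}\mbox{}
\begin{enumerate}
\item[\textbullet] $K$ is a field, and $\cT$ is an elementary class of $K$-fields.
\item[\textbullet] $\cH$ is an elementary class of henselian valued $K$-fields, with holomorphy ring $R$.
\end{enumerate}
\end{Setting}

The members of $\cT$ and all PAC fields containing $K$ are $\PTC$. If $F\subseteq L$, then $R(F)\subseteq R(L)$. Part (2) of the following lemma is in \cite{MR} for classes of large fields.

\begin{Lemma}\label{formal}\mbox{}
\begin{enumerate}
\item $R(F)$ is the union of the sets $\varphi(F)$ with $\varphi$ sound. If $R$ is uniformly definable in an elementary class (possibly in a larger language), then it is defined there by a sound formula.
\item The class of $\PTC$ fields is elementary.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): The first claim is Lemma~\ref{compact}. The second follows by compactness, since finite disjunctions of sound formulas are sound.

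(2): Consider a family $X_{\mathbf c}$ of affine schemes, given by equations with coefficients $\mathbf c$. The condition that $X_{\mathbf c}$ is a smooth variety is constructible \cite[9.7.7, 17.7.11]{EGA}, hence quantifier-free. For each existential formula $\eta(\mathbf c)$ that implies throughout $\cT$ that $X_{\mathbf c}$ has a rational point, take the axiom
\begin{equation}\label{axiom}
 \forall\mathbf c\,\bigl(\eta(\mathbf c)\wedge X_{\mathbf c}\mbox{ is a smooth variety}\;\rightarrow\;X_{\mathbf c}\mbox{ has a rational point}\bigr).
\end{equation}
By Lemma~\ref{compact} these axioms express the $\PTC$ property.
\end{proof}

\section{Defining Holomorphy Rings by Families of Varieties}\label{secfam}

\noindent
We keep Setting~\ref{setting} and fix a sound $\exists_n$-formula $\varphi(x)=\exists y_1\cdots\exists y_n\,\theta(x,\mathbf y)$ with $n\geq1$. We first replace $\theta$ by a smooth scheme $W$, and then show that $x$ remains integral on a tube around $W$.

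\begin{Lemma}\label{strata}
There are finitely many smooth affine locally closed subschemes $W_i\subseteq\A^{n+1}_K$, all of whose points satisfy $\theta$, such that every solution of $\theta$ in a separable extension of $K$ lies on some $W_i$.
\end{Lemma}

\begin{proof}
The formula $\theta$ defines a constructible set. Arguing by induction on the dimension, it suffices to treat an integral affine piece $X$ up to a proper closed subset. If $X$ is geometrically reduced, it has a smooth dense affine open subset. Otherwise there is a nonzero nilpotent element $\sum g_j\otimes\alpha_j$ of $K[X]\otimes_KK'$, where the $\alpha_j$ form a basis of a finite extension $K'/K$. If $L/K$ is separable, then $L\otimes_KK'$ is reduced, so all $g_j$ vanish on $X(L)$. They define a proper closed subset.
\end{proof}

Let $W$ be the disjoint union of the $W_i$. Embed it as a closed subscheme of $\A^{N+1}_K$, with coordinates $Y_0,\dots,Y_N$, in such a way that $Y_0,\dots,Y_n$ restrict to $x,y_1,\dots,y_n$. Let $I$ be its ideal.

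\begin{Lemma}\label{tube}
There are $f_1,\dots,f_r\in I$ such that for all $L\in\cH$ and $\mathbf y=(y_0,\dots,y_N)\in L^{N+1}$,
$$
 f_1(\mathbf y),\dots,f_r(\mathbf y)\in\cO_L\quad\Longrightarrow\quad y_0\in\cO_L.
$$
\end{Lemma}

\begin{proof}
By compactness we may assume that $f(\mathbf y)\in\cO_L$ for {\em all} $f\in I$. Let $\cO'$ be the ring generated by $\cO_L$, $K$ and $\mathbf y$. It is a henselian valuation ring by (V1), and its maximal ideal $\fm'$ is contained in $\cO_L$. If $\cO'=\cO_L$ we are done, so assume $\cO'\neq\cO_L$.

Since $I$ is an ideal of $K[Y_0,\dots,Y_N]$, the $\cO_L$-module spanned by the $f(\mathbf y)$, $f\in I$, is an ideal of $\cO'$. It is contained in $\cO_L$, so it is proper and lies in $\fm'$. Thus $\mathbf y$ reduces modulo $\fm'$ to a point of $W$. As $W$ is smooth over $K\subseteq\cO'$, this point lifts to some $\mathbf w\in W(\cO')$. Now $w_0\in\cO_L$ because $\varphi$ is sound, and $y_0-w_0\in\fm'\subseteq\cO_L$.
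\end{proof}

\begin{Definition}
The class $\cH$ is {\bf non-degenerate} if none of its members contains a separably closed $K$-field on which the valuation is nontrivial.
\end{Definition}

\begin{Lemma}\label{nondeg}
If $\varphi$ defines an infinite set in some separable extension of $K$, then $\cH$ is non-degenerate.
\end{Lemma}

\begin{proof}
The assumption implies that the image of $Y_0\colon W\to\A^1$ is cofinite. Suppose that $E\subseteq L\in\cH$ is separably closed and nontrivially valued. Extend the valuation to $\tilde E$, and choose $\mathbf w\in W(\tilde E)$ with $w_0$ not integral. By (V3) we can approximate $\mathbf w$ by some $\mathbf y\in E^{N+1}$ with all $f_j(\mathbf y)$ integral and $y_0$ not integral. This contradicts Lemma~\ref{tube}.
\end{proof}

{\bf For the rest of this section we assume that $\cH$ is non-degenerate.} The next lemma provides a substitute for the Kochen operator. For a single henselian field that is not separably closed, bounded \'etale images go back to \cite{PZ}; see also \cite{JTWY}.

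\begin{Lemma}\label{curve}
There are a smooth affine $K$-curve $C$, a point $o\in C(K)$ and an \'etale morphism $\gamma\colon C\to\A^1$ such that $\gamma(o)=0$ and $\gamma(C(L))\subseteq\cO_L$ for all $L\in\cH$.
\end{Lemma}

\begin{proof}
Let $B$ be the henselization of $K[t]_{(t)}$. It is the direct limit of the coordinate rings of the connected affine \'etale neighbourhoods $(C,o)$ of $0\in\A^1$. These are smooth and connected with a rational point, hence geometrically integral. By compactness it suffices to show that every $K$-homomorphism from $B$ to a field $(L,v)\in\cH$ sends $t$ into $\cO_L$.

If the homomorphism is not injective, it sends $t$ to $0$. So assume that $B\subseteq L$ and $v(t)<0$. Let $E$ be the relative separable closure of the quotient field of $B$ in $L$. Then $v$ is henselian on $E$. So is the extension $w$ of the $t$-adic valuation, which has rank one. Since $w(t)>0>v(t)$, the valuation $w$ is not a coarsening of $v$, so the two are independent. By (V2) the field $E$ is separably closed, contrary to non-degeneracy.
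\end{proof}

Let $D=C^5$, write $o$ also for $(o,\dots,o)\in D(K)$, and define
$$
 \delta\colon D\to\A^1,\qquad \delta(c_1,\dots,c_5)=\gamma(c_1)+\gamma(c_2)\gamma(c_3)+\gamma(c_4)\gamma(c_5).
$$
Then $\delta(o)=0$, and $\delta(D(L))\subseteq\cO_L$ for all $L\in\cH$.

\begin{Lemma}\label{delta}
The morphism $(\delta,\gamma(c_2),\dots,\gamma(c_5))\colon D\to\A^5$ is \'etale, and $\delta$ is smooth with geometrically integral fibres.
\end{Lemma}

\begin{proof}
The first morphism is $\gamma^5$ followed by an automorphism of $\A^5$. So it is \'etale, and $\delta$ is smooth. Let $b$ be an element of an algebraically closed $K$-field $k$. The fibre $D_b$ is \'etale over the irreducible quadric $z_1+z_2z_3+z_4z_5=b$, on which $z_1,z_2,z_4$ are algebraically independent. Hence every component of $D_b$ dominates $C^3$ via $(c_1,c_2,c_4)$. The generic fibre of $D_b\to C^3$ is
$$
 \{(c_3,c_5)\in C^2 : \lambda\gamma(c_3)+\mu\gamma(c_5)=\nu\},
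$$
where $\lambda=\gamma(c_2)$, $\mu=\gamma(c_4)$ and $\nu=b-\gamma(c_1)$ are algebraically independent over $k$. This is the preimage of a generic line under the dominant map $C^2\to\A^2$. By Bertini's theorem it is geometrically irreducible, so $D_b$ is irreducible.
\end{proof}

Now define
$$
 V=\{(\mathbf y,d_0,\dots,d_r)\in\A^{N+1}\times D^{r+1} : f_j(\mathbf y)=\delta(d_j)\mbox{ for }j=1,\dots,r\},
$$
and let $\rho\colon V\to\A^1$ be given by $\rho=y_0+\delta(d_0)$.

\begin{Proposition}\label{family}
The morphism $\rho$ is smooth and affine with geometrically integral fibres, and the following holds:
\begin{enumerate}
\item $\rho(V(F))\subseteq R(F)$ for every $K$-field $F$.
\item $\varphi(L)\subseteq\rho(V(L))$ for every separable extension $L/K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The morphism $(\rho,\mathbf y)\colon V\to\A^1\times\A^{N+1}$ is the base change of $\delta^{r+1}\colon D^{r+1}\to\A^{r+1}$ along $(x,\mathbf y)\mapsto(x-y_0,f_1(\mathbf y),\dots,f_r(\mathbf y))$. So the first claim follows from Lemma~\ref{delta}.

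(1): At a point of $V(L)$ with $L\in\cH$, all $\delta(d_j)$ are integral. By Lemma~\ref{tube} so is $y_0$, and hence so is $\rho$.

(2): The map $\mathbf w\mapsto(\mathbf w,o,\dots,o)$ is a closed immersion $W\to V$ on which $\rho=Y_0$. Apply Lemma~\ref{strata}.
\end{proof}

To count quantifiers we bound the number of generators of the field of a witness, as in \cite{DDF}.

\begin{Proposition}\label{count}
Let $F\supseteq K$ be $\PFC$ for a family $\cF$ of fields that are separable over $K$. If $a\in F$ lies in $\varphi(L)$ for all $L\in\cF$, then $a\in\rho(V(F))$, and $a$ satisfies a sound $\exists_{n+1}$-formula in $F$.
\end{Proposition}

\begin{proof}
Let $k=K(a)$. The fibre $V_a$ is a smooth affine $k$-variety. It contains the fibre $Z$ of $Y_0\colon W\to\A^1$ over $a$, and $Z(L)\neq\emptyset$ for all $L\in\cF$. This gives the first claim. If $k$ is finite, the formula $x^{|k|}=x$ proves the second, so let $k$ be infinite.

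We claim that $V_a$ has an $F$-point whose coordinates generate a field of the form $k(z_0,\dots,z_n)$. Note that $Z$ is a disjoint union of locally closed subschemes of $\A^n_k$, via $Y_1,\dots,Y_n$. If $\dim Z=n$, one of them is open, and $V_a$ has a $k$-point.

Assume $\dim Z<n$, and let $J$ be the ideal of $Z$ in $V_a$. By Lemma~\ref{delta} and base change, $V_a$ is \'etale over $\A^{N+1}\times\A^{4(r+1)}$. Thus $\Omega_{V_a/k}$ has a basis $dt_1,\dots,dt_m$ with $t_i=Y_i$ for $i\leq n$, and $dt_1,\dots,dt_n$ generate $\Omega_{Z/k}$. The exact sequence $J/J^2\to\Omega_{V_a/k}|_Z\to\Omega_{Z/k}\to0$ gives, for each $i>n$, an element $g_i\in J$ such that $dg_i-dt_i$ is a combination of $dt_1,\dots,dt_n$ along $Z$. By Lemma~\ref{bertini}, $Z$ lies on a smooth affine $k$-variety $X\subseteq V_a$ of dimension $n$. Since $F$ is $\PFC$, the variety $X$ has an $F$-point. As $X$ is locally \'etale over $\A^n_k$, the field of this point is finite and separable over some $k(z_1,\dots,z_n)$. The claim follows from the primitive element theorem.

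Write the point as $\mathbf r(a,z_0,\dots,z_n)$ for a tuple $\mathbf r$ of rational functions over $K$. The required formula says that for some $z_0,\dots,z_n$ the tuple $\mathbf r(x,\mathbf z)$ is defined and is a point of $V$ above $x$. It is sound by Proposition~\ref{family}(1).
\end{proof}

\section{From the Localizations to $\PTC$ Fields}

\noindent
We now combine the two previous sections.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume (1). By Lemma~\ref{formal}(1), $R$ is defined in $\cT$ by a sound formula $\varphi$, say with $n\geq1$ quantifiers. By Lemma~\ref{nondeg}, $\cH$ is non-degenerate. Let $F$ be $\PTC$ and $a\in R(F)$. Then $a\in R(L)=\varphi(L)$ whenever $F\subseteq L\in\cT$. So Propositions~\ref{family}(1) and~\ref{count} give
\begin{equation}\label{RV}
 R(F)=\rho(V(F)),
\end{equation}
which is (2). Moreover, each $a\in\rho(V(F))$ satisfies a sound $\exists_{n+1}$-formula. Since the $\PTC$ fields form an elementary class, finitely many such formulas suffice, and their disjunction is equivalent to a sound $\exists_{n+1}$-formula.

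Condition (2) implies (1) because the members of $\cT$ are $\PTC$. The equivalence of (2) and (3) follows from Lemma~\ref{formal}.
\end{proof}

\begin{Corollary}\label{integral}
Assume the hypotheses and the equivalent conditions of Theorem~\ref{thm1}, and let $F$ be $\PTC$.
\begin{enumerate}
\item Let $g_1,\dots,g_s$ be regular functions on a smooth affine $F$-variety $X$. If for every $L\in\cT$ containing $F$ there is $x\in X(L)$ with all $g_i(x)\in R(L)$, then there is $x\in X(F)$ with all $g_i(x)\in R(F)$.
\item If $R(L)$ is a valuation ring of $L$ for every $L\in\cT$, then $R(F)$ is a B\'ezout domain with quotient field $F$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1): The fibre product $X\times_{\A^s}V^s$ is a smooth affine variety. Apply the principle to it and use (\ref{RV}), both for $F$ and for the fields $L$.

(2): Given $a,b\in F$, not both zero, apply (1) to the open subset of $\A^2$ on which $c=ax+by$ is nonzero, with the functions $x,y,a/c,b/c$. We get $aR(F)+bR(F)=cR(F)$.
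\end{proof}

\begin{Remark}\label{sharp}
No hypothesis of Theorem~\ref{thm1} can be omitted. In each example below (1) holds. But $R$ is infinite and algebraic over the prime field in all fields elementarily equivalent to the given PAC field $F$, so (2) fails by compactness.
\begin{enumerate}
\item[(a)] {\em Henselianity.} Let $K=\Q$, let $\cH$ consist of all valued fields not containing $\sqrt2$, and $\cT$ of the fields containing $\sqrt2$. Take any PAC field $F$ not containing $\sqrt2$.
\item[(b)] {\em Separability.} Let $K=\FF_p(s)$, let $\cH$ consist of the henselian fields in which $s$ is not a $p$-th power, and $\cT$ of the fields in which it is. Take for $F$ the separable closure of $K$.
\item[(c)] {\em Infinitude.} Let $K=\FF_p$, let $\cH$ consist of all henselian $K$-fields, and let $\cT=\{\FF_p\}$. Take $F=\tilde\FF_p$.
\end{enumerate}
\end{Remark}

\section{Classical Primes}

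\noindent
Let $K$, $S$, $\fp$ and $\tau=(e,f)$ be as in Theorem~\ref{thm2}. We deform Julia Robinson's equation $Y^\ell=1+\pi X^\ell$ to a family of plane curves. As in \cite{Feh13}, the unwanted localizations are handled by a product of polynomials, each having a zero in some of them.

Let $\pi\in K$ be a uniformizer at $\fp$, and let $q$ be the $f$-th power of the cardinality of the residue field of $\fp$. Put $m=2e+1$ and $n=m(e+1)$, and choose a prime number $\ell>nq$. If $S$ is finite, let $S_0$ be the set of non-archimedean primes in $S\setminus\{\fp\}$. Otherwise let $S_0$ be the finite set of non-archimedean primes $\fq\neq\fp$ at which $\pi$ or $\ell$ is not a unit. By weak approximation there is a uniformizer $c\in K$ at $\fp$ that is an $\ell$-th power in the henselization $K_\fq$ for all $\fq\in S_0$. Define
\begin{align*}
 A(Z)&=\pi^{-m}(Z^q-Z)^n,\\
 B(Z)&=(Z^\ell-\pi)(Z^\ell-c)(Z^{\ell-1}+\dots+Z+1),\\
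 P(X,Y,Z)&=Y^\ell-(1+\pi X^\ell)B(Z)^\ell-X^\ell A(Z)^\ell.
\end{align*}
The polynomials $A$ and $B$ have no common zero, and $A(0)=0$.

\begin{Lemma}\label{AB}
Let $L$ be a $K$-field with a classical prime above $\fq\in S$. In the non-archimedean case write $v$ for its valuation.
\begin{enumerate}
\item If $\fq=\fp$ and the relative type is at most $\tau$, then $v(A(z))>v(B(z))$ for all $z\in L$.
\item If $\fq=\fp$ and the relative type is not at most $\tau$, then $v(A(z))\leq0\leq v(B(z))$ for some $z\in L$.
\item If $\fq\neq\fp$ and $L$ is classically closed, then $B$ has a zero in $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1): Here $1\leq v(\pi)=v(c)\leq e$, and the residue field lies in $\FF_q$. If $v(z)\geq0$, then $v(A(z))\geq n-me=2e+1$. The first two factors of $B(z)$ have value at most $e$, and the third is a unit because $\ell>q$. So $v(B(z))\leq2e$. If $v(z)<0$, then
$$
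 v(A(z))\geq(nq+me)v(z)>(3\ell-1)v(z)=v(B(z)).
$$

(2): If $v(\pi)>e$, take $z$ with $v(z)=1$. Otherwise take an integral $z$ whose residue is not in $\FF_q$.

(3): If $L$ is real closed, use that $\ell$ is odd. If $\fq\in S_0$, use the choice of $c$. In the remaining case $\pi$ and $\ell$ are units at $\fq$. Either the finite residue field of $\fq$ contains a primitive $\ell$-th root of unity, or all its elements are $\ell$-th powers. Apply Hensel's lemma to the third or the first factor, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $P(a,y,z)=0$ with $a,y,z\in F$, and let $v\in\cS_\fp^\tau(F)$. By Lemma~\ref{AB}(1) we have $B(z)\neq0$, and $u=\pi+(A(z)/B(z))^\ell$ has value $v(\pi)$. Moreover $(y/B(z))^\ell=1+ua^\ell$. If $v(a)<0$, the right side has value $v(\pi)+\ell v(a)$, which is not divisible by $\ell$. Hence $v(a)\geq0$, and so $a\in R_\fp^\tau(F)$.

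Conversely, let $a\in R_\fp^\tau(F)$. If $a=0$ or $1+\pi a^\ell=0$, there is a solution with $z=0$. Otherwise $h=(1+\pi a^\ell)B^\ell+(aA)^\ell$ is not an $\ell$-th power in $\tilde F[Z]$, since $A/B$ is not constant and the Fermat curve of degree $\ell$ has positive genus. Thus the conditions $Y^\ell=h(Z)$, $Y\neq0$ define a smooth affine $F$-variety. We show that it has a point in every classical closure $L$ of $F$ above a prime $\fq\in S$.
\begin{enumerate}
\item[\textbullet] If $\fq\neq\fp$, take a zero $z$ of $B$ and $y=aA(z)$.
\item[\textbullet] If $\fq=\fp$ and $v(a)\geq0$, then $h(0)=(1+\pi a^\ell)B(0)^\ell$ is a nonzero $\ell$-th power by Hensel's lemma.
\item[\textbullet] If $\fq=\fp$ and $v(a)<0$, then the relative type is not at most $\tau$. For $z$ as in Lemma~\ref{AB}(2),
$$
 h(z)=(aA(z))^\ell\bigl(1+(a^{-\ell}+\pi)(B(z)/A(z))^\ell\bigr)
$$
is a nonzero $\ell$-th power, again by Hensel's lemma.
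\end{enumerate}
The principle now gives a point over $F$.

Finally, suppose that an $\exists_1$-formula $\psi$ defines $R_\fp^\tau$ in the $\PSCC$ fields. Let $F$ be a PAC field in which $K(t)$ is relatively algebraically closed. The argument above gives $R_\fp^\tau(F)=F$. So $\psi(t)$ holds in $F$, and hence in $K(t)$ by Section~\ref{secMT}. Specializing $t$ shows that $\psi(K)$ is cofinite in $K$. But the henselization $K_\fp$ is $\PSCC$, so $\psi(K_\fp)$ lies in the valuation ring, a contradiction.
\end{proof}

\begin{Remark}
Two unknowns also suffice when $\fp$ is an ordering and $S$ is finite. Choose $c\in K$ positive at $\fp$ and close to $-1$ at the other primes of $S$. The principle for conics shows that $R_\fp^\tau(F)=\{y^2+cz^2:y,z\in F\}$. We do not have a definition with two unknowns for an ordering when $S$ is infinite.
\end{Remark}

\section{Infinite Sets of Primes}

\noindent
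Let $K$ be a global field and $S$ a nonempty set of non-archimedean primes. Let $\cH_\fp$ be the class of henselian $K$-fields above $\fp$ of relative type $(1,1)$. This means that the residue field is that of $\fp$, and a uniformizer $\pi_\fp\in K$ has the least positive value $1$. These fields are separable over $K$, since in characteristic $p$ we have $K^{1/p}=K(\pi_\fp^{1/p})$. Let $\cH$ be the smallest elementary class containing all $\cH_\fp$, $\fp\in S$.

\begin{Lemma}\label{globalnondeg}
The class $\cH$ is non-degenerate if $K$ is a function field, or if no prime of $S$ splits completely in some finite Galois extension $K'/K$.
\end{Lemma}

\begin{proof}
In the second case $K'$ embeds into no member of any $\cH_\fp$, hence into no member of $\cH$.

Let $K$ have characteristic $p$, and fix $s\in K\setminus K^p$. Expanding $s$ at $\fp$, we can write $s=x_\fp^p+u_\fp$ with $x_\fp,u_\fp\in K$, where $v_\fp(u_\fp)=1+{\rm ord}_\fp(ds)$ is prime to $p$. These values are bounded above by an integer $b\geq1$ independent of $\fp$. For $x\in L\in\cH_\fp$ we get
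$$
 v(s-x^p)=\min\{v(u_\fp),\,p\,v(x_\fp-x)\}\leq b.
$$
Therefore every member of $\cH$ satisfies $v(s-x^p)\leq b\,v(t)$ for all $x$ and all $t\neq0$ with $v(t)>0$. By (V3) this fails in a nontrivially valued separably closed $K$-field.
\end{proof}

The use of point counting in the next proof follows \cite{Feh15}, and the negative part follows the idea of \cite[Theorem 5]{CDLM}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
First assume that $\cH$ is non-degenerate, and take $\delta\colon D\to\A^1$ as in Section~\ref{secfam}. Away from finitely many primes, $\delta$ spreads out to a smooth morphism with geometrically integral fibres. By the Lang--Weil estimate \cite{LW}, all fibres over a sufficiently large residue field have rational points. So (V1) gives $\delta(D(L))=\cO_L$ for all $L\in\cH_\fp$, provided $\fp\in S$ lies outside a finite set $S_0$.

Since $\gamma$ is \'etale at $o$, Hensel's lemma gives an $m\geq1$ with $\pi_\fp^m\cO_L\subseteq\gamma(C(L))\subseteq\delta(D(L))$ for all $\fp\in S_0$ and $L\in\cH_\fp$. Choose $Q>1$ such that $X^Q-X$ vanishes on the residue fields of the primes in $S_0$. Let $\varphi(x)$ say that $x$ or $(x^Q-x)^m$ is a value of $\delta$. This formula is sound because valuation rings are integrally closed, and it defines $\cO_L$ in every $L\in\cH_\fp$, $\fp\in S$. If $F$ is $\PSCL$, Propositions~\ref{count} and~\ref{family}(1) give
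$$
 R_S(F)\subseteq\rho(V(F))\subseteq R(F)\subseteq R_S(F).
$$
Together with Lemma~\ref{globalnondeg} this proves both positive statements.

Now let $K$ be a number field such that in every finite Galois extension some prime of $S$ splits completely. Then some nonprincipal ultraproduct $L$ of the fields $K_\fp$, $\fp\in S$, contains $\tilde K$. It has residue characteristic zero. The class $t$ of $(\pi_\fp^{(N\fp)!})_\fp$ has positive value and a compatible system of roots in $L$. The henselization of $\tilde K(t^{1/j}:j\geq1)$ inside $L$ has algebraically closed residue field and divisible value group, so it is algebraically closed. Hence the elementary class of the valued field $L$ is degenerate. The fields $K_\fp$ are $\PSCL$. An existential formula defining $R_S$ in all of them would define an infinite subset of $\cO_L$, contradicting Lemma~\ref{nondeg} for that class.
\end{proof}

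\begin{Remark}
For function fields, parameters are essential. Without them, no existential formula defines the valuation ring in almost all completions \cite[\S3]{DF}.
\end{Remark}

\section{Elementary Classes of RC-local Fields}

\noindent
We show that a prime of large type is always detected by a conic that has points at all primes of small type. For $n\geq2$ let $S_n$ consist of $\infty$ and the prime numbers $p\leq n$, and let $\tau_n=(n,n!)$. For a field $F$ of characteristic zero let $\cS_n(F)=\bigcup_{p\leq n}\cS_p^{\tau_n}(F)$.

\begin{Lemma}\label{conic}
Suppose that $F$ carries a $p$-valuation $w\notin\cS_n(F)$. Then there are $u,b\in F$ with $b(1-4u)\neq0$ such that
\begin{enumerate}
\item $v(u)>0$ for all $v\in\cS_n(F)$,
\item $b$ is a sum of five squares in $F$, and
\item $X^2+XY+uY^2=b$ has no solution in $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $t$ be a uniformizer at $w$. We first find a unit $z$ at $w$ that is not a unit at any $v\in\cS_n(F)$ above $p$. If $p>n$, take $z=1$. If $w(p)>n$, take $z=t^{w(p)}/p$. Otherwise the residue field of $w$ is not contained in $\FF_q$, where $q=p^{n!}$, and we take $z=x^q-x$ for some $x\in\cO_w$ with residue outside $\FF_q$. At least one of $z/(1+z^2)$ and $z/(1+z+z^2)$ is defined and a unit at $w$. Call it $r$. Then $v(r)>0$ for all $v\in\cS_n(F)$ above $p$.

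Let $M=p\cdot n!$, and choose an integer $k$ with $0<v(M)\leq k$ for all $v\in\cS_n(F)$. For $x\in\cO_w$ put $h(x)=x/(1+Mx^{k+1})$. This element has the same residue at $w$ as $x$. For $v\in\cS_n(F)$ we have $v(h(x))\geq0$, and $v(h(x))=v(x)$ if $v(x)\geq0$. Let $M'$ be the product of the prime numbers up to $n$ other than $p$. Then $u=M'h(r)h(x)$ satisfies (1) for all $x\in\cO_w$, and its residue at $w$ can be prescribed. Choose $x$ so that $X^2+X+u$ is irreducible over the finite residue field of $w$. Then $1-4u\neq0$, and the nonzero values of the form $X^2+XY+uY^2$ have even valuation at $w$.

The element $b=t^2+t+p^2$ has $w(b)=1$, which gives (3). Since $b=(t+\frac12)^2+(p^2-\frac14)$, Lagrange's theorem gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}(1)]
Suppose that for every $n$ the class has a member $F_n$ that is not ${\rm P}S_n^{\tau_n}{\rm CC}$. Since $F_n$ is RC-local, it carries a $p$-valuation outside $\cS_n(F_n)$ for some $p$. Take $u_n,b_n$ from Lemma~\ref{conic}. Let $F$ be a nonprincipal ultraproduct of the $F_n$, and let $u,b\in F$ be the classes of these sequences. By assumption $F$ is RC-local, and the smooth conic $X^2+XY+uY^2=b$ has no $F$-point.

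The conic has points in all real closures of $F$, because $b$ is a sum of squares. Fix $p$ and $\tau=(e,f)$. For large $n$ we have $u_n^e/p\in R_p^\tau(F_n)$. By Theorem~\ref{thm2}, applied to all primes of $\Q$, one formula defines $R_p^\tau$ in $F$ and in all $F_n$. Hence $u^e/p\in R_p^\tau(F)$. As $p$ and $\tau$ were arbitrary, $u$ has positive value at every non-archimedean classical prime of $F$. By Hensel's lemma the form $X^2+XY+uY^2$ splits over each corresponding closure, so it represents $b$ there. This contradicts the fact that $F$ is RC-local.

For the last sentence, apply this to the class of elementary extensions of a restricted RC-local field, and use \cite[Proposition 4.6, Remark 9.4]{Feh13}.
\end{proof}

The remaining proof adapts the usual reduction of local-global principles to curves.

\begin{proof}[Proof of Theorem~\ref{thm4}(2)]
Let $\cT$ be the elementary class of classically closed $K$-fields above $S$ of relative type at most $\tau$. It is closed under relatively algebraically closed subfields containing $K$ (see \cite[3.4]{PR} for the $p$-adic case), and its members are elementarily equivalent to finitely many local fields.

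Every $\PSCC$ field is $\PTC$. Conversely, a $\PTC$ field $F$ is PCC by the two properties just stated. By \cite[Propositions 4.6, 4.9]{Feh13}, its henselization at any $p$-valuation is then $p$-adically closed. So each $L\in\cT$ containing $F$ contains a classical closure of $F$ at a prime in some $\cS_\fp^\tau(F)$, $\fp\in S$. Thus $F$ is $\PSCC$.

Consider the axioms (\ref{axiom}) only for the families $X_{\mathbf c}=\{g_1=0,\ g_2\neq0\}\subseteq\A^2$. They have prefix $\forall\cdots\forall\exists\exists$. Let $F$ satisfy them, and let $X$ be a smooth affine $F$-variety of positive dimension with a point in every $L\in\cT$ containing $F$. Each such $L$ contains a point of $X$ that is algebraic over $F$. By compactness there is a finite reduced subscheme $Z\subseteq X$ with $Z(L)\neq\emptyset$ for all these $L$. The Chinese remainder theorem provides the functions needed in Lemma~\ref{bertini}, so $Z$ lies on a smooth curve in $X$. This curve has a dense open subset of the form $X_{\mathbf c}$, which has points in all $L$ since these fields are large. Hence $X(F)\neq\emptyset$, and $F$ is $\PTC$.

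Sentences with prefix $\forall\cdots\forall\exists$ that hold in all PAC fields containing $K$ also hold in $K(t)$, by Section~\ref{secMT}. But $K(t)$ is not $\PTC$. Indeed, the curve $x^4+ty^4=1$, $y\neq0$, has points in every large extension of $K(t)$, and it has none in $K(t)$ by the Mason--Stothers theorem.
\end{proof}

\end{document}
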